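\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[square,authoryear]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ad}{\operatorname{Ad}}

\title{A Short Proof of the Slice Theorem for\\ Group Actions on Chains of Banach Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the slice theorem of Gay-Balmaz and Ratiu for non-smooth Lie group actions on chains of Banach manifolds. The slice is the zero set of one explicit map into a finite dimensional vector space. No metric, connection, or equivariant chart is needed.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the \textit{slice theorem} of \citet[Theorem 3.6]{GBR}. (Statement numbers refer to the arXiv version of that work.) The theorem concerns a proper action of a finite dimensional Lie group $G$ on a chain $\{Q^s\mid s>s_0\}$ of Banach manifolds, whose orbit maps become $C^1$ after the loss of one derivative. It provides a slice through every point of $Q^s$, $s>s_0+1$. We prove it in full, for arbitrary isotropy groups and with a $C^\infty$ slice.

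The motivating example comes from the Euler equations of an ideal fluid. The isometries of a compact Riemannian manifold act by push forward on the divergence free vector fields of class $H^s$. Each isometry acts smoothly, but a derivative in the group variable is a Lie derivative, which is only of class $H^{s-1}$.

Let us first recall what is known.
\begin{enumerate}
\item[(i)] \citet{Pa} constructed smooth slices for smooth proper actions in finite dimensions, and topological slices for continuous proper actions. Smooth actions in infinite dimensions are treated by \citet{DR}.
\item[(ii)] For chains, \citet{GBR} linearize the action of the isotropy group in an equivariant chart and average a weak Riemannian metric. Their slice is the image in $Q^s$ of a piece of the normal space to the orbit. Nearby points are moved into it by means of an auxiliary map, whose derivative is the Gram matrix of the infinitesimal generators.
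\item[(iii)] \citet{BPS} construct slices in a weaker sense for continuous actions which preserve a connection, using its exponential map and degree theory. \citet{Zh} constructs slices as zero sets of submersions, for scale-smooth actions of compact groups with finite isotropy.
\end{enumerate}

Our construction is as follows. Let $H$ be the isotropy group of $q$, and let $u$ be a map into $\mathfrak g/\mathfrak h$ which gives coordinates along the orbit near $q$. Convolve $u$ with a bump function on $G$, average the result over $H$, and call the outcome $f$. Then $f(a\cdot x)$ is smooth in the pair $(a,x)$, although $a\cdot x$ is not, and the slice is a neighborhood of $q$ in $f^{-1}(0)$.

This removes from (ii) the equivariant chart, the metric and its average, the normal space, and the Gram matrix. Two of the hypotheses, the weak metric and the compatibility of the charts along the chain, are no longer needed. The proof in (ii) also uses two regularity statements for which no argument is given there: that the Haar average defining the chart is smooth (Lemma 3.2), and that the action is \textit{jointly} $C^1$ with values in $Q^{s-1}$ (Lemma 3.4). The two lemmas of our Section 2 serve only to replace these statements. If one grants them, the convolution can be omitted and Section 3 is the whole proof.

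The ingredients are classical. Convolution on the group is the device of \citet{Ga} for linear representations; the same change of variables is used by \citet{Li} to construct slices for reparametrization actions on Sobolev maps. Pulling back a slice by an averaged equivariant map goes back to \citet{Gl} and \citet{Pa}. The use of Baire's theorem to control the derivatives of an action is due to \citet{Mo} and, on Banach manifolds, to \citet{CM}. Our final appeal to the implicit function theorem and to properness follows the pattern of \citet{GBR}.

In Section 2 we state the hypotheses and show how to smooth a function along the action. In Section 3 we prove the slice theorem and deduce that the orbit space is a topological manifold when there is a single orbit type.

\section{Non-smooth actions and smoothing of functions}

Manifolds are Hausdorff, and smooth means $C^\infty$. Let $\{Q^s\mid s>s_0\}$ be a \textbf{chain of Banach manifolds}. All we use of this notion is that, for $r>s$, the inclusion $Q^r\hookrightarrow Q^s$ is smooth and its tangent maps have dense range.

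Let $G$ be a finite dimensional Lie group acting on every $Q^s$, compatibly with the inclusions. We write $gx=\Phi_g(x)=\Phi^x(g)$. The hypotheses of \citet{GBR} on the action are the following.
\begin{enumerate}
\item[(H1)] The action on $Q^s$ is \textbf{continuous} and \textbf{proper}. The latter means that $(g_n)$ has a convergent subsequence whenever $(x_n)$ and $(g_nx_n)$ converge.
\item[(H2)] Each map $\Phi_g:Q^s\to Q^s$ is smooth.
\item[(H3)] If $q\in Q^s$ and $s>s_0+1$, then $\Phi^q:G\to Q^{s-1}$ is $C^1$.
\end{enumerate}
By (H1), the isotropy groups $G_q$ are compact. By continuity, if $C\subset G$ is compact and $U$ is open, then $\{x\mid Cx\subset U\}$ is open.

In the rest of this section, $P$ is any Banach manifold on which $G$ acts continuously by smooth maps.

\begin{lemma}\label{bounds}
Let $k\geq1$ and $(g_0,x_0)\in G\times P$. In charts at $x_0$ and $g_0x_0$, the derivatives $D^j\Phi_g(x)$, $1\leq j\leq k$, are bounded for $(g,x)$ near $(g_0,x_0)$.
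\end{lemma}
\textbf{Proof.} The derivatives of a fixed smooth map are locally bounded. By the chain rule, the assertion is therefore independent of the charts, and it passes from $(g_0,x_0)$ to $(ag_0,x_0)$ for any $a\in G$, since $\Phi_{ag}=\Phi_a\circ\Phi_g$. So, given $x_0$, it is enough to find one $g_0$ for which it holds.

Work in a chart at $x_0$, and let $B_r$ be the open ball of radius $r$ about $x_0$. After rescaling the norm, there is an open neighborhood $N$ of $e$ such that $NB_1$ lies in the chart. The sets
\[
A_n:=\{g\in N\mid \|D^j\Phi_g\|\leq n\text{ on }B_{1/n}\text{ for }1\leq j\leq k\},\qquad n\geq1,
\]
cover $N$. They are closed in $N$. Indeed, with $\Delta_v\psi(x):=\psi(x+v)-\psi(x)$, the bound on $D^j\Phi_g$ is equivalent to
\[
\|\Delta_{v_1}\cdots\Delta_{v_j}\Phi_g(x)\|\leq n\|v_1\|\cdots\|v_j\|
\]
for all parallelepipeds $x+\sum_i[0,1]v_i\subset B_{1/n}$, and the left side is continuous in $g$. By Baire's theorem, some $A_n$ has an interior point $g_0$. $\;\;\blacksquare$

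\medskip

Fix a right invariant Haar measure $dg$ on $G$. Let $u$ be a smooth map from an open set $U\subset P$ to a finite dimensional vector space $E$. For a smooth function $\kappa$ on $G$ with compact support $C$, put
\[
u_\kappa(x):=\int_G\kappa(g)\,u(gx)\,dg,\qquad x\in U_\kappa:=\{x\mid Cx\subset U\}.
\]

\begin{lemma}\label{smoothing}
The map $(a,x)\mapsto u_\kappa(ax)$ is smooth on the open subset of $G\times P$ where $ax\in U_\kappa$.
\end{lemma}
\textbf{Proof.} Let $a_0x_0\in U_\kappa$, and choose a compact neighborhood $K$ of $Ca_0$ with $Kx_0\subset U$. For $z=(a,x)$ near $(a_0,x_0)$ we have $Ca\subset K$ and $Kx\subset U$, so right invariance gives
\[
u_\kappa(ax)=\int_K w(g,z)\,dg,\qquad w(g,z):=\kappa(ga^{-1})\,u(gx).
\]
The function $w$ is continuous, and it is smooth in $z$ because $a$ now occurs only in $\kappa$. By Lemma \ref{bounds} and the compactness of $K$, each derivative $D_z^kw$ is locally bounded in $z$, uniformly in $g\in K$. Taylor's formula then shows that $z\mapsto w(\cdot,z)$ is smooth as a map into the bounded functions $K\to E$, with the supremum norm. Its values lie in the closed subspace $C^0(K,E)$, on which integration is a bounded linear map. $\;\;\blacksquare$

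\medskip

\noindent\textbf{Example.} Let $S^1$ act on $P=C^0(S^1,\mathbb R)$ by translation, and let $u(x)=x(0)$. Then $u(\theta\cdot x)=x(\theta)$ is only continuous in $\theta$, whereas $u_\kappa(\theta\cdot x)=\int\kappa(t-\theta)x(t)\,dt$ is smooth in $(\theta,x)$. \quad$\blacklozenge$

\section{The slice theorem and its consequences}

Fix $q\in Q^s$ with $s>s_0+1$, and let $H:=G_q$, with Lie algebra $\mathfrak h\subset\mathfrak g$. Write $[g]:=gH$. Let $E:=\mathfrak g/\mathfrak h=T_{[e]}(G/H)$, and let $p:\mathfrak g\to E$ be the projection. The adjoint action of $H$ descends to $E$, where we still denote it by $\Ad$. We use the definition of \citet{GBR}.

\begin{definition}
A \textbf{slice} at $q$ is a smooth submanifold $S$ of $Q^s$, passing through $q$, with three properties:
\begin{enumerate}
\item[{\rm(S1)}] $hS=S$ for every $h\in H$;
\item[{\rm(S2)}] $gS$ meets $S$ only if $g\in H$;
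\item[{\rm(S3)}] for some local section $\chi$ of $G\to G/H$ over a neighborhood $B$ of $[e]$, the map $F(z,y):=\chi(z)^{-1}y$ takes $B\times S$ homeomorphically onto a neighborhood of $q$ in $Q^s$.
\end{enumerate}
\end{definition}

The next lemma provides the equation of the slice.

\begin{lemma}\label{equation}
There are an $H$-invariant open neighborhood $W$ of $q$ in $Q^{s-1}$ and a map $f:W\to E$ such that:
\begin{enumerate}
\item[{\rm(i)}] $(a,x)\mapsto f(ax)$ is smooth on the open subset of $G\times Q^{s-1}$ where $ax\in W$, and in particular $f$ is smooth;
\item[{\rm(ii)}] $f(q)=0$, and $f(hx)=\Ad_hf(x)$ for $h\in H$;
\item[{\rm(iii)}] $T_qf\circ T_e\Phi^q=p$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} We work in $P=Q^{s-1}$, where $\Phi^q$ is $C^1$. The curve $t\mapsto\exp(t\xi)q$ has velocity $T_q\Phi_{\exp(t\xi)}(T_e\Phi^q(\xi))$, so it is constant exactly when $T_e\Phi^q(\xi)=0$. Thus $\ker T_e\Phi^q=\mathfrak h$. By the Hahn--Banach theorem, applied in a chart, there is a smooth map $u$ from a neighborhood $U$ of $q$ to $E$ with $T_e(u\circ\Phi^q)=p$.

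Take $\kappa\geq0$ of integral one, supported near $e$. Then
\[
T_e(u_\kappa\circ\Phi^q)(\xi)=\int_G\kappa(g)\left.\frac{d}{dt}\right|_{t=0}u(g\exp(t\xi)q)\,dg.
\]
This linear map vanishes on $\mathfrak h$. Since $u\circ\Phi^q$ is $C^1$, it tends to $p$ as the support of $\kappa$ shrinks to $e$. We can therefore fix $\kappa$ so that it equals $A\circ p$ with $A\in GL(E)$. The map $v:=A^{-1}(u_\kappa-u_\kappa(q))$ satisfies $v(q)=0$ and $T_e(v\circ\Phi^q)=p$. Define
\[
f(x):=\int_H\Ad_h^{-1}v(hx)\,dh,\qquad x\in W:=\{x\mid Hx\subset U_\kappa\},
\]
where $dh$ is the Haar probability measure of $H$.

By Lemma \ref{smoothing}, $\Ad_h^{-1}v(hax)$ is smooth in $(h,a,x)$. As $H$ is compact, this gives (i). Property (ii) follows from $v(q)=0$ and the invariance of $dh$. Finally, $h\exp(t\xi)q=\exp(t\Ad_h\xi)q$, and hence
\[
T_e(f\circ\Phi^q)(\xi)=\int_H\Ad_h^{-1}p(\Ad_h\xi)\,dh=p(\xi).\;\;\blacksquare
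\]

\begin{theorem}[Slice theorem]\label{slice}
Under {\rm(H1)--(H3)}, every $q\in Q^s$, $s>s_0+1$, admits a slice.
\end{theorem}
\textbf{Proof.} By Lemma \ref{equation}(iii), $T_qf$ maps $T_qQ^{s-1}$ onto $E$. The image of $T_qQ^s$ in $T_qQ^{s-1}$ is dense and $\dim E<\infty$, so the restriction of $f$ to $W\cap Q^s$ is a submersion near $q$. From now on we work in $Q^s$.

Let $\chi$ be a smooth local section of $G\to G/H$ with $\chi([e])=e$. By Lemma \ref{equation}, the map $(z,x)\mapsto f(\chi(z)x)$ is smooth near $([e],q)$. At that point it vanishes, and its derivative in $z$ is $p\circ T_{[e]}\chi=\mathrm{id}_E$. The implicit function theorem gives open neighborhoods $B_0$ of $[e]$ and $V_0$ of $q$, and a smooth map $\beta:V_0\to B_0$, such that
\begin{equation}\label{ift}
f(\chi(z)x)=0\iff z=\beta(x),\qquad (z,x)\in B_0\times V_0.
\end{equation}

Choose open neighborhoods $B\subset B_0$ of $[e]$ and $V\subset V_0$ of $q$ so small that:
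\begin{enumerate}
\item[(a)] $f$ is a submersion on $V$;
\item[(b)] $\chi(z)^{-1}V\subset V_0$ for all $z\in B$;
\item[(c)] $gV$ meets $V$ only if $[g]\in B_0$.
\end{enumerate}
Condition (b) is a matter of continuity. If (c) failed for every $V$, there would be sequences with $x_n\to q$, $g_nx_n\to q$, and $[g_n]\notin B_0$. By properness, a subsequence of $(g_n)$ would converge to an element of $H$, which is impossible since $B_0$ is a neighborhood of $[e]$. Replacing $V$ by $\{x\mid Hx\subset V\}$, we may also assume that $V$ is $H$-invariant. Put
\[
S:=V\cap f^{-1}(0).
\]
By (a), this is a smooth submanifold through $q$, of codimension $\dim G/H$. Property (S1) follows from Lemma \ref{equation}(ii).

For (S2), suppose that $x$ and $gx$ lie in $S$. By (c), $g=\chi([g])h$ with $[g]\in B_0$ and $h\in H$. The point $y:=hx$ lies in $S$, and $f$ vanishes at both $\chi([g])y=gx$ and $\chi([e])y=y$. So \eqref{ift} gives $[g]=\beta(y)=[e]$.

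For (S3), consider the open set
\[
O:=\{x\in V_0\mid \beta(x)\in B,\ \chi(\beta(x))x\in V\}
\]
and the continuous map $R(x):=(\beta(x),\chi(\beta(x))x)$. By \eqref{ift}, $R$ maps $O$ into $B\times S$, and clearly $F\circ R=\mathrm{id}_O$. Conversely, let $x=F(z,y)$ with $(z,y)\in B\times S$. Then $x\in V_0$ by (b), and $f(\chi(z)x)=f(y)=0$, so $\beta(x)=z$. Hence $x\in O$ and $R(x)=(z,y)$. Thus $F$ is a homeomorphism onto $O$, which contains $q=F([e],q)$. $\;\;\blacksquare$

\begin{remark}\upshape
The proof involves only the two manifolds $Q^s$ and $Q^{s-1}$, which may be equal, and it uses (H3) only at $q$. So a continuous proper action of $G$ by smooth maps on any Banach manifold has a slice at each point whose orbit map is $C^1$. In particular, a point of $Q^s$, $s>s_0+1$, also has a slice in $Q^{s-1}$.
\end{remark}

We end by recovering the manifold structure of the orbit space \citep[Theorem 4.3]{GBR}.

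\begin{corollary}
Assume {\rm(H1)--(H3)}, let $s>s_0+1$, and suppose that all isotropy groups in $Q^s$ are conjugate. Then $Q^s/G$ is a topological Banach manifold. Near the orbit of $q$, it is modeled on a closed subspace of $T_qQ^s$ of codimension $\dim G/G_q$.
\end{corollary}
\textbf{Proof.} The projection $\pi:Q^s\to Q^s/G$ is open, and the orbit relation is closed by properness, so $Q^s/G$ is Hausdorff. Let $S$ be the slice at $q$ constructed above, and let $y\in S$. By (S2), $G_y\subset H$. These compact groups are conjugate, so they have the same dimension and the same number of components, and therefore $G_y=H$. By (S2) again, $\pi|_S$ is injective. If $S'$ is open in $S$, then $\pi(S')=\pi(F(B\times S'))$ is open by (S3). So $\pi|_S$ is a homeomorphism onto an open neighborhood of $\pi(q)$, and $S$ is modeled on the kernel of $T_qf$ in $T_qQ^s$. $\;\;\blacksquare$

\end{document}
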